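# A short proof that Breaker wins the percolation game on a random board

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvořák, Mond and Souza proved that for every $d\ge 2$ and $p<1$, Breaker almost surely wins the $(1,d-1)$ Maker–Breaker percolation game on $(\mathbb Z^d)_p$. Their proof rests on the bootstrap percolation theorems of van Enter and Schonmann. We give a self-contained proof that uses only the pigeonhole principle and a union bound. The same idea shows that Breaker wins the $(1,d)$ game on the full lattice $\mathbb Z^d$.

## 1. Introduction

The *$(1,b)$ percolation game* on a locally finite graph $G$ is played as follows. Maker, who can see $G$, chooses a root $v$. The players then alternate, with Maker first. On her turn Maker claims one unclaimed edge, and on his turn Breaker claims $b$ unclaimed edges. Breaker wins if, at some point, deleting his edges leaves $v$ in a finite component.

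Declare each edge of $\mathbb Z^d$ *open* with probability $p$ and *closed* otherwise, independently. Let $(\mathbb Z^d)_p$ be the graph of open edges.

**Theorem 1** (Dvořák, Mond and Souza [3, Theorems 1.1 and 1.2]). *Let $d\ge2$ and $0\le p<1$. Almost surely, Breaker has a winning strategy for the $(1,d-1)$ game on $(\mathbb Z^d)_p$, whichever root Maker chooses.*

**Previous work.** Day and Falgas-Ravry [1] introduced the game. They showed that Maker wins the $(1,1)$ game on $\mathbb Z^2$, and asked what happens on $(\mathbb Z^2)_p$. Dvořák, Mond and Souza first showed that Breaker wins when $p$ is below the threshold for oriented percolation [2], and then answered the question with Theorem 1.

Their proof [3, Section 3] is the only one I know of. It builds Breaker's strategy by repeatedly removing vertices of degree at most $d$ from a large box. To show that this eventually separates the root from the boundary, it uses the theorem of van Enter [4] and Schonmann [7] that $d$-neighbour bootstrap percolation on $\mathbb Z^d$ has critical probability zero. It then applies Harris' inequality and a compactness argument.

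**What is new.** We prove Theorem 1 in full with none of these ingredients, and without quoting any other result. The new observation is that Breaker needs only one closed edge on each line through a box (two on the lines through the root). His strategy is then given by an explicit rule, applied to each line separately. The whole proof is in Section 2. Section 3 gives two by-products: a bound on the length of the game, and an improvement of Breaker's winning bias on $\mathbb Z^d$ from $2d-2$ to $d$. The separate results that [3] obtains by potential functions are not treated here.

**Credit.** The way Breaker responds, by claiming the rest of a star of edges inside a finite box, is as in [3]. Assigning edges to endpoints in order to keep Maker's graph sparse is also a known device: see Nenadov, Steger and Stojaković [6, Section 4], and Hod and Naor [5] for a related use of orientations. Our contribution is the choice of the assignment.

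## 2. The proof

An edge *meets* a set of vertices if it has at least one endpoint in that set.

**Lemma 2.** *Let $B$ be a finite set of vertices of $G$ containing the root $v$. Suppose that each edge meeting $B$ can be assigned to one of its endpoints in $B\setminus\{v\}$, so that no vertex receives more than $b+1$ edges. Then Breaker wins the $(1,b)$ game with root $v$.*

*Proof.* Whenever Maker claims an edge assigned to a vertex $x$, Breaker claims all the unclaimed edges assigned to $x$. There are at most $b$ of these. Thus Maker never holds two edges assigned to the same vertex. Breaker spends all his spare moves on edges meeting $B$, so after finitely many rounds all these edges are claimed.

Suppose that at this point some path from $v$ leaves $B$ without using an edge of Breaker. Stop the path at its first vertex outside $B$, and let $k$ be its length. Its $k$ edges all meet $B$, so they all belong to Maker, and each is assigned to one of the $k-1$ inner vertices of the path. Two of them are therefore assigned to the same vertex, a contradiction. So the component of $v$ is contained in $B$. ∎

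*Proof of Theorem 1.* Fix $v\in\mathbb Z^d$ and $n\ge1$, and let $B=v+\{-n,\dots,n\}^d$. The lattice edges meeting $B$, open or closed, form $d(2n+1)^{d-1}$ edge-disjoint straight paths, each starting and ending just outside $B$. Split each of the $d$ paths through $v$ into two at $v$, and leave the others whole. Call the resulting paths *segments*. Each segment has at least $n+1$ edges, and its inner vertices lie in $B\setminus\{v\}$. Each vertex of $B\setminus\{v\}$ lies on exactly $d$ segments, one in each direction.

Suppose that every segment contains a closed edge. In each segment, mark one closed edge, and **assign every other edge of the segment to its endpoint nearer to the marked edge**. In the picture, each edge is assigned to the tail of its arrow.

```
 o <--- * <--- *          * ---> * ---> * ---> o
end               marked                      end
```

The two ends of a segment receive none of its edges, and each inner vertex receives exactly one. So every open edge meeting $B$ is assigned to an endpoint in $B\setminus\{v\}$, and no vertex receives more than $d$ edges. By Lemma 2, Breaker wins the $(1,d-1)$ game on $(\mathbb Z^d)_p$ with root $v$.

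The probability that some segment contains no closed edge is at most
$$
2d\,(2n+1)^{d-1}\,p^{\,n+1}, \tag{1}
$$
which tends to $0$ as $n\to\infty$. Hence, almost surely, some $n$ works for $v$. Since $\mathbb Z^d$ is countable, almost surely this holds for every $v$. ∎

## 3. By-products

Nothing in this section is needed for Theorem 1.

The proof in [3] gives no explicit bound on the length of the game. Ours gives the following.

**Corollary 3.** *Fix $v\in\mathbb Z^d$ and $n\ge1$. Except with probability at most (1), Breaker can win the $(1,d-1)$ game on $(\mathbb Z^d)_p$ with root $v$ within $2(2n+1)^d$ rounds.*

*Proof.* If every segment contains a closed edge, the assignment shows that at most $d|B|$ open edges meet $B$. Breaker claims $d-1\ge d/2$ of them in each round until none is left. ∎

On the full lattice $\mathbb Z^d$, Breaker was known to win the $(1,2d-2)$ game [3, Corollary 1.5]. In [3, Section 7.2] the authors suggest that he wins the $(1,d)$ game, and they list the $(1,3)$ game on $\mathbb Z^3$ as open. Marking vertices instead of edges settles this.

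**Theorem 4.** *For every $d\ge2$, Breaker wins the $(1,d)$ game on $\mathbb Z^d$.*

*Proof.* Take the box and segments of Section 2 with $n=d$. Each segment has at least $d$ consecutive inner vertices. So on each segment parallel to the $i$-th axis we can mark an inner vertex $x$ with
$$x_1+\dots+x_d\equiv i \pmod d.$$
The segments through a vertex of $B\setminus\{v\}$ have different directions, so no vertex is marked for two segments.

Assign each edge of a segment to its endpoint nearer to that segment's marked vertex. From this segment, the marked vertex receives two edges, the other inner vertices receive one each, and the ends receive none. In total no vertex receives more than $d+1$ edges, and Lemma 2 applies with $b=d$. ∎

**Remark.** The argument of Section 2 also works on boards where the vertex removal process of [3] cannot start. Let $e_1,\dots,e_d$ be the standard basis and fix an integer $M\ge 2d$. Delete from $\mathbb Z^d$ each edge $\{x,x+e_i\}$ with $x_1+\dots+x_d\equiv 2i\pmod M$. The residues $2,3,\dots,2d+1$ are distinct modulo $M$, so each vertex loses at most one edge. All degrees are therefore at least $2d-1>d$, and there is no vertex to remove. But every straight lattice path with $M$ edges contains a deleted edge. So Section 2, with $n=M$, shows that Breaker wins the $(1,d-1)$ game on this board.
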